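\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\Cobs}{C_{\mathrm{obs}}}
\newcommand{\QH}{\mathcal Q(H)}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}\quad}

\begin{document}

\title[Observable sets for the potential $|x|$: a short proof]{A short proof of the thickness criterion for the Schr\"odinger equation with potential $|x|$}
\author{Claude}
\date{Autonomous unpublished manuscript}

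\begin{abstract}
In this paper, we give a short proof of a theorem of Chen, Liu and Liu: the Schr\"odinger equation on the line with potential $|x|$ is observable from a measurable set, at some time or at every time, exactly when the set is thick. Sufficiency is deduced from one elementary differential inequality for vector-valued functions, without compactness arguments or unique continuation theorems. Necessity follows from conservation of energy. The proof also gives an explicit observability constant, of size $\e^{C/T}$ for small $T$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem and background}
The equation studied here is
\begin{equation}\label{eq:equation}
 i\partial_tu=Hu,\qquad u(0)=f\in L^2(\R),\qquad H=-\frac{d^2}{dx^2}+|x|,
\end{equation}
where $H$ is defined through its quadratic form on
\[
 \QH=\{v\in H^1(\R):|x|^{1/2}v\in L^2(\R)\}.
\]
Given a measurable set $E\subset\R$ and $T>0$, let $\Cobs(E,T)\in(0,\infty]$ be the best constant in
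\begin{equation}\label{eq:obs}
 \norm f_2^2\le C\int_0^T\norm{\e^{-itH}f}_{L^2(E)}^2\dd t,\qquad f\in L^2(\R).
\end{equation}

\begin{definition}
For $L>0$ and $0<\gamma\le1$, we call a measurable set $E$ \emph{$(L,\gamma)$-thick} when it meets every interval of length $L$ in Lebesgue measure at least $\gamma L$. We call it \emph{thick} when this is true for some $L$ and $\gamma$.
\end{definition}

For the free equation, Huang--Wang--Wang~\cite{HWW22} and Martin--Pravda-Starov~\cite{MPS21} showed that thickness is equivalent to observability at some time. Su--Sun--Yuan~\cite{SSY25} reached every positive time, for bounded continuous potentials, with the constant $C\e^{C/T^2}$. For the potential $|x|$, Huang--Wang--Wang~\cite{HWW26} treated sets with $|E^c\cap[x,x+1]|=O(|x|^{-\alpha})$, $\alpha>1/2$, with a constant that is doubly exponential in a power of $1/T$. They asked whether thickness alone suffices.

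Chen--Liu--Liu~\cite{CLL26} answered this question and proved the converse. Their sufficiency proof is by contradiction, and they leave open the problem of an explicit constant. Y.~Wang~\cite[Section~2]{YW26} adapted their argument, using its main lemmas, to the potentials $|x|^p$ with $0<p<1$. We know of no other proof of their theorem. Our purpose is to give a direct and much shorter one.

\subsection{Main results}
The following is \cite[Theorem~1.2]{CLL26}, together with the additional bound \eqref{eq:cost}.

\begin{theorem}\label{thm:main}
For a measurable set $E\subset\R$, these three properties are equivalent:
\begin{enumerate}
 \item[(i)] $E$ is thick;
 \item[(ii)] $\Cobs(E,T)$ is finite for all $T>0$;
 \item[(iii)] $\Cobs(E,T)$ is finite for at least one $T>0$.
\end{enumerate}
On the class of $(L,\gamma)$-thick sets, $\Cobs(E,T)$ is bounded by a finite number depending only on $T,L,\gamma$. When $L\ge1$,
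\begin{equation}\label{eq:cost}
 \Cobs(E,T)\le\frac1{\gamma^3T}\exp\left(C_*\Bigl(\frac{L^2}T+L^{3/2}\Bigr)\right)
\end{equation}
with an absolute constant $C_*$. When $E$ is not thick, there are $f_j\in L^2(\R)$ such that, for every $T>0$,
\begin{equation}\label{eq:failure}
 \norm{f_j}_2=1,\qquad \int_0^T\norm{\e^{-itH}f_j}_{L^2(E)}^2\dd t\longrightarrow0.
\end{equation}
\end{theorem}

An $(L,\gamma)$-thick set is $(nL,\gamma)$-thick for each integer $n\ge1$. So it is enough to prove \eqref{eq:cost} and \eqref{eq:failure}, and we assume $L\ge1$ from now on. The bound \eqref{eq:cost} comes from a resolvent estimate for vector-valued functions. In it, $H$ acts on each component and $|\cdot|$ is the Euclidean norm of $\C^m$.

\begin{proposition}\label{prop:resolvent}
Let $E$ be $(L,\gamma)$-thick with $L\ge1$, and let $m\ge1$, $\lambda\in\R$, $R\ge0$. Suppose that $W\in D(H)^m$ and $0\le g\in L^2(\R)$ satisfy
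\[
 |(H-\lambda)W|\le R|W|+g\quad\text{almost everywhere}.
\]
Then, with $K=\sqrt{R+2L}$,
\begin{equation}\label{eq:resolvent}
 \norm W_2^2\le\e^{30KL}\left(\gamma^{-3}\norm W_{L^2(E)}^2+\norm g_2^2\right).
\end{equation}
\end{proposition}

The constant depends neither on $\lambda$ nor on $m$, and it grows only like $\e^{C\sqrt R}$. The case $m=1$, $R=0$ contains \cite[Proposition~1.3]{CLL26}.

\subsection{Strategy and comparison with related work}

\subsubsection{One vector in place of a compactness argument}
The usual passage from a resolvent estimate to \eqref{eq:obs}, due to Burq--Zworski~\cite{BZ04} and Miller~\cite{Miller05}, takes the time Fourier transform of $\chi(t)u(t)$ for a cutoff $\chi$. The error produced by $\chi'u$ can be absorbed only when $T$ is large. In \cite{CLL26}, small times are reached by isolating the turning region, selecting and renormalizing translates, extracting a limit after a frequency cutoff in time, and proving unique continuation from sets of positive measure.

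Our observation is that $\chi'u$ is observed on $(0,T)\times E$ just as $\chi u$ is, and so is $\chi''u$, and so on. We therefore make the transforms of $R^{-n}\chi^{(n)}u$, $0\le n<m$, the components of a single vector $W$. The operator $H-\lambda$ shifts these components and multiplies them by $-iR$, so only the derivative of order $m$ is left as an error. For $\chi(t)=\sin^m(\pi t/T)$ and $R=2\pi m/T$, this error has size $R\,2^{-m}$. Proposition~\ref{prop:resolvent} loses only $\e^{C\sqrt m}$, so a large $m$ completes the proof.

\subsubsection{Necessity}
In \cite{CLL26}, translated Gaussians are compared with explicit solutions for a linear potential. We only need that a bump placed anywhere on the line keeps a bounded kinetic energy and a bounded first moment up to time $T$.

\subsubsection{Origin of the ingredients}
Freezing the potential on intervals of length $L$, and separating the oscillatory from the forbidden regime, are taken from \cite[Sections~3--4]{CLL26}; see also \cite[Section~4]{SSY25}. Trading time derivatives for integrations in $x$ is the principle behind the sideways Cauchy problem in Gevrey classes. It is used in \cite{MRR17} and in \cite[Appendix~B]{CLL26}, and our vector can be viewed as a finite, quantitative form of it. Cutoffs with analytic-type bounds on finitely many derivatives go back to Ehrenpreis; see \cite[Sections~1.4 and~8.4]{Hormander}. Playing $\e^{C\sqrt R}$ against $\e^{-cTR}$ is the idea of Lebeau--Robbiano~\cite{LR95}. Energy estimates in the space variable (as in \cite{SZ21}), the selection of sample points by Chebyshev's inequality (as in \cite{Zhu26}), and moment bounds for Schr\"odinger flows (as in \cite{RS78}) are standard. We have not seen Proposition~\ref{prop:resolvent}, or this use of it, elsewhere. No result of these works is used in the proofs below.

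\subsection{Plan of the paper}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:local} proves an estimate on an interval, from which Section~\ref{sec:time} derives Proposition~\ref{prop:resolvent} and \eqref{eq:cost}. Section~\ref{sec:necessity} proves \eqref{eq:failure}. Section~\ref{sec:consequences} records the same result for a wider class of potentials.

\section{The operator and preliminary facts}\label{sec:prelim}
Inner products are linear in the first entry. By the definition of $H$, we have $D(H)\subset\QH$ and
\begin{equation}\label{eq:form}
 \ip{Hw}{v}=\int_\R\bigl(w'\overline{v'}+|x|w\overline v\bigr)\dd x,\qquad w\in D(H),\ v\in\QH.
\end{equation}
Taking $v\in C_c^\infty(\R)$ shows that $Hw=-w''+|x|w$ and $w\in H^2_{\mathrm{loc}}(\R)$. Thus $w$ is $C^1$ and $w'$ is locally absolutely continuous. Integration by parts gives $C_c^\infty(\R)\subset D(H)$.

For $f\in D(H)$, the solution $u(t)=\e^{-itH}f$ is $C^1$ with values in $L^2(\R)$ and continuous with values in $D(H)$. The mass $\norm{u(t)}_2^2$ and the energy $\ip{Hu(t)}{u(t)}$ are constant. Both sides of \eqref{eq:obs} are continuous on $L^2(\R)$, so it suffices to prove that inequality for $f\in D(H)$.

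\section{A local estimate for vector-valued functions}\label{sec:local}

\begin{lemma}\label{lem:local}
Let $E$ be $(L,\gamma)$-thick with $L\ge1$, and let $K\ge1$ and $\mu,a\in\R$. Put $I=[a,a+L]$ and $J=[a-L,a+2L]$. If $W\in H^2(J;\C^m)$ and $0\le g\in L^2(J)$ satisfy
\begin{equation}\label{eq:ode}
 |W''+\mu W|\le K^2|W|+g\quad\text{almost everywhere on }J,
\end{equation}
then
\begin{equation}\label{eq:local}
 \norm W_{L^2(I)}^2\le\e^{28KL}\left(\gamma^{-3}\norm W_{L^2(E\cap J)}^2+\norm g_{L^2(J)}^2\right).
\end{equation}
\end{lemma}

\begin{proof}
Set
\[
 \beta=\Bigl(\frac2{\gamma L}\Bigr)^{1/2}\norm W_{L^2(E\cap J)},\qquad
 \eta=(3L)^{1/2}\norm g_{L^2(J)},\qquad \Lambda=\e^{4KL},
\]
and note that $\int_Jg\le\eta$. We shall prove
\begin{equation}\label{eq:sup}
 \max_I|W|\le162\Lambda^2\gamma^{-1}\beta+4\Lambda\eta.
\end{equation}
Squaring \eqref{eq:sup} and multiplying by $L$ gives \eqref{eq:local}, because $KL\ge L\ge1$ implies that $4\cdot162^2\Lambda^4$ and $96L^2\Lambda^2$ are at most $\e^{28KL}$.

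Consider the compact set $G=\{x\in J:|W(x)|\le\beta\}$. Chebyshev's inequality gives $|(E\cap J)\setminus G|\le\gamma L/2$; this set is null if $\beta=0$. Hence $G$ meets $I$, and each of the two intervals of length $L$ adjacent to $I$, in measure at least $\gamma L/2$.

\step{Step 1. The case $\mu\le-2K^2$: convexity.}
By \eqref{eq:ode}, almost everywhere,
\[
 (|W|^2)''\ge2\operatorname{Re}\ip{W''}{W}\ge2(-\mu-K^2)|W|^2-2g|W|\ge2|W|^2-2g|W|\ge-g^2.
\]
So the function
\[
 \Phi(x)=|W(x)|^2+\int_{a-L}^x(x-s)g(s)^2\dd s
\]
is convex on $J$, and $|W|^2\le\Phi\le|W|^2+\eta^2$. There is a point of $G$ on each side of $I$, and $\Phi\le\beta^2+\eta^2$ at both points. Therefore $|W|^2\le\beta^2+\eta^2$ on $I$, which implies \eqref{eq:sup}.

\step{Step 2. The case $\mu>-2K^2$: an energy estimate.}
Let $k=\max\{\mu,K^2\}^{1/2}$. Then $k\ge K\ge1$ and $0\le k^2-\mu\le3K^2$, so
\begin{equation}\label{eq:two}
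 |W''+k^2W|\le4K^2|W|+g,\qquad |W''|\le5k^2|W|+g.
\end{equation}
The function $\rho=(|W|^2+k^{-2}|W'|^2)^{1/2}$ is absolutely continuous. Almost everywhere we have
\[
 \rho\rho'=k^{-2}\operatorname{Re}\ip{W''+k^2W}{W'},
\]
and $\rho'=0$ almost everywhere on $\{\rho=0\}$. Since $|W'|\le k\rho$, it follows that
\[
 |\rho'|\le k^{-1}|W''+k^2W|\le4K\rho+g.
\]
Gr\"onwall's inequality, applied in both directions from $y$, gives
\begin{equation}\label{eq:gronwall}
 S:=\max_I\rho\le\Lambda\bigl(\rho(y)+\eta\bigr)\qquad\text{for every }y\in I.
\end{equation}

\step{Step 3. The case $\mu>-2K^2$: choice of $y$.}
Let $\ell=1/(10\Lambda k)$. As $\ell\le L$, we can divide $I$ into at most $2L/\ell$ closed intervals of length at most $\ell$. One of them meets $G$ in measure at least $\gamma\ell/4$. So there are $y,z\in G\cap I$ with $\gamma\ell/4\le z-y\le\ell$. Taylor's formula and \eqref{eq:two} yield
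\[
 |W'(y)|\le\frac{|W(y)|+|W(z)|}{z-y}+\int_y^z|W''|\dd x\le\frac{8\beta}{\gamma\ell}+5k^2\ell S+\eta.
\]
Using $k\ell=1/(10\Lambda)$ and $k\ge1$, we obtain
\[
 \rho(y)\le|W(y)|+\frac{|W'(y)|}k\le\frac{81\Lambda\beta}\gamma+\frac S{2\Lambda}+\eta.
\]
With this $y$, \eqref{eq:gronwall} becomes $S\le81\Lambda^2\gamma^{-1}\beta+S/2+2\Lambda\eta$. Since $S$ is finite and $|W|\le\rho$, this proves \eqref{eq:sup}.
\end{proof}

\section{Observability in an arbitrary positive time}\label{sec:time}

\subsection{The global resolvent estimate}
\begin{proof}[Proof of Proposition~\ref{prop:resolvent}]
For $j\in\Z$, take $a=jL$ and $\mu=\lambda-|a|$. On $J=[a-L,a+2L]$ we have $\bigl||x|-|a|\bigr|\le2L$, and hence
\[
 |W''+\mu W|=\bigl|(|x|-|a|)W-(H-\lambda)W\bigr|\le(R+2L)|W|+g.
\]
Thus \eqref{eq:local} holds with $K=\sqrt{R+2L}$. Sum it over $j$. The intervals $I$ cover $\R$, almost every point lies in exactly three intervals $J$, and $3\le\e^{2KL}$.
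\end{proof}

\subsection{Proof of the uniform observability estimate}
\begin{proof}[Proof of \eqref{eq:cost}]
Let $f\in D(H)$, $u(t)=\e^{-itH}f$ and $\mathcal O=\int_0^T\norm{u(t)}_{L^2(E)}^2\dd t$.

\step{Step 1. The cutoffs.}
For an integer $m\ge1$ to be chosen, define
\[
 R=\frac{2\pi m}T,\qquad \chi_n(t)=R^{-n}\frac{d^n}{dt^n}\sin^m\Bigl(\frac{\pi t}T\Bigr),\qquad 0\le n\le m.
\]
The binomial formula writes $\chi_0$ as a sum of exponentials $\e^{i\omega t}$ with $|\omega|\le R/2$, and the moduli of the coefficients add up to $1$. Also, $\chi_0$ has zeros of order $m$ at $0$ and $T$, and $\sin(\pi t/T)\ge2t/T$ on $[0,T/2]$. These three facts give
\begin{equation}\label{eq:chi}
 |\chi_n|\le2^{-n},\qquad \chi_n(0)=\chi_n(T)=0\ \ (n<m),\qquad \int_0^T\chi_0^2\dd t\ge\frac T{2m+1}.
\end{equation}

\step{Step 2. The vector of Fourier transforms.}
For $\lambda\in\R$ and $0\le n\le m$, put
\[
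 w_n(\lambda)=(2\pi)^{-1/2}\int_0^T\chi_n(t)\e^{i\lambda t}u(t)\dd t\in D(H).
\]
We have $(H-\lambda)(\e^{i\lambda t}u)=i\partial_t(\e^{i\lambda t}u)$ and $\chi_n'=R\chi_{n+1}$. For $n<m$, an integration by parts has no boundary terms and shows that
\[
 (H-\lambda)w_n=-iRw_{n+1}.
\]
Consequently $W=(w_0,\dots,w_{m-1})$ satisfies, for almost every $x$,
\[
 |(H-\lambda)W|=R\,|(w_1,\dots,w_m)|\le R|W|+R|w_m|.
\]
Apply Proposition~\ref{prop:resolvent} with $g=R|w_m|$, and keep only $w_0$ on the left:
\[
 \norm{w_0}_2^2\le\e^{30KL}\Bigl(\gamma^{-3}\sum_{n<m}\norm{w_n}_{L^2(E)}^2+R^2\norm{w_m}_2^2\Bigr).
\]
For $\Omega=E$ and for $\Omega=\R$, Plancherel's theorem in $t$ reads
\[
 \int_\R\norm{w_n(\lambda)}_{L^2(\Omega)}^2\dd\lambda=\int_0^T\chi_n(t)^2\norm{u(t)}_{L^2(\Omega)}^2\dd t.
\]
Integrating in $\lambda$, and using \eqref{eq:chi} and $\norm{u(t)}_2=\norm f_2$, we arrive at
\begin{equation}\label{eq:key}
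 \frac T{2m+1}\norm f_2^2\le\e^{30KL}\Bigl(\frac4{3\gamma^3}\,\mathcal O+TR^24^{-m}\norm f_2^2\Bigr).
\end{equation}

\step{Step 3. Choice of $m$.}
For fixed $T$ and $L$ we have $R=O(m)$ and $K=O(\sqrt m)$. So the last term of \eqref{eq:key} is absorbed by the left side once $m$ is large in terms of $T$ and $L$. This already gives a constant depending only on $T,L,\gamma$.

To make it explicit, let $A=L^2/T+L^{3/2}\ge1$ and $m=\lceil200^2A\rceil$. Then
\[
 KL\le\sqrt{2\pi mA}+\sqrt2\,A\le4\sqrt{mA}\le m/50.
\]
Since $R^2\le K^4\le\e^{4KL}$ and $34/50<\log2$, both $\e^{30KL}$ and $R^2\e^{30KL}$ are at most $2^m$. Moreover $2(2m+1)\le2^m$. The last term of \eqref{eq:key} is thus at most half of the left side, and
\[
 \norm f_2^2\le\frac{8(2m+1)2^m}{3\gamma^3T}\,\mathcal O\le\frac{4^{m+1}}{\gamma^3T}\,\mathcal O.
\]
As $m+1\le(200^2+2)A$, this is \eqref{eq:cost}.
\end{proof}

\section{Necessity of thickness}\label{sec:necessity}
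Fix $\phi\in C_c^\infty(-1,1)$ with $\norm\phi_2=1$.

\begin{lemma}\label{lem:moment}
For each $T>0$ there is $B<\infty$ such that, for all $a\in\R$ and $0\le t\le T$, the solution $u$ of \eqref{eq:equation} with $f=\phi(\cdot-a)$ satisfies
\[
 \norm{\partial_xu(t)}_2\le B,\qquad Q(t):=\int_\R|x-a|\,|u(t,x)|^2\dd x\le B.
\]
\end{lemma}

\begin{proof}
Let $P=\sup_{0\le t\le T}\norm{\partial_xu(t)}_2$, which is finite by conservation of energy. For $r>0$, the function $\theta=\min\{|x-a|,r\}$ is bounded and $1$-Lipschitz. Hence $\theta u(t)\in\QH$, and \eqref{eq:form} gives
\[
 \frac d{dt}\int_\R\theta|u|^2\dd x=2\operatorname{Im}\ip{Hu}{\theta u}=2\operatorname{Im}\int_\R\theta'\,\overline u\,\partial_xu\dd x\le2P.
\]
Integrate in $t$ and let $r\to\infty$. Since $Q(0)\le1$, we get $Q(t)\le1+2TP$.

Next, $\norm{\partial_xu}_2^2+\int(|x|-|a|)|u|^2\dd x$ is constant in time, being the energy minus $|a|$. As $\bigl||x|-|a|\bigr|\le|x-a|$,
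\[
 \norm{\partial_xu(t)}_2^2\le\norm{\phi'}_2^2+Q(0)+Q(t).
\]
Thus $P^2\le\norm{\phi'}_2^2+2+2TP$. This bounds $P$, and then $Q$, independently of $a$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:failure}]
Suppose $E$ is not thick. For each integer $j\ge1$ there is $a_j\in\R$ with $|E\cap[a_j-j,a_j+j]|<1/j$, since otherwise $E$ would be $(2j,1/(2j^2))$-thick. Put $f_j=\phi(\cdot-a_j)$ and $u_j(t)=\e^{-itH}f_j$. For $0\le t\le T$, Lemma~\ref{lem:moment} gives
\[
 \norm{u_j(t)}_\infty^2\le2\norm{u_j(t)}_2\norm{\partial_xu_j(t)}_2\le2B,\qquad
 \int_{|x-a_j|>j}|u_j(t,x)|^2\dd x\le\frac Bj.
\]
Hence $\norm{u_j(t)}_{L^2(E)}^2\le3B/j$ on $[0,T]$, and \eqref{eq:failure} follows.
\end{proof}

Now \eqref{eq:cost} gives (i)$\Rightarrow$(ii) with a uniform constant, (ii)$\Rightarrow$(iii) is trivial, and \eqref{eq:failure} gives (iii)$\Rightarrow$(i). Theorem~\ref{thm:main} is proved.

\section{Consequences for other potentials}\label{sec:consequences}
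Apart from its sign, the only property of $|x|$ that we used is its Lipschitz bound, and that only at large scales.

\begin{corollary}\label{cor:general}
Let $V:\R\to\R$ be measurable and bounded below, and suppose that for some $M\ge1$,
\[
 |V(x)-V(y)|\le M(1+|x-y|)\qquad(x,y\in\R).
\]
Then Theorem~\ref{thm:main} holds for the form realization of $-d^2/dx^2+V$, with $M^{1/2}L^{3/2}$ in place of $L^{3/2}$ in \eqref{eq:cost} and with another absolute constant $C_*$.
\end{corollary}

\begin{proof}
Adding a constant to $V$ changes solutions only by a phase, so we may assume $V\ge0$. As $V$ is locally bounded, Section~\ref{sec:prelim} applies with $V$ in place of $|x|$.

In the proof of Proposition~\ref{prop:resolvent}, take $\mu=\lambda-V(a)$ and $K=\sqrt{R+3ML}$. Then \eqref{eq:key} holds with this $K$. For $A=L^2/T+M^{1/2}L^{3/2}$ and $m=\lceil250^2A\rceil$ we have $KL\le5\sqrt{mA}\le m/50$, and the proof of \eqref{eq:cost} ends as before.

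In Lemma~\ref{lem:moment}, subtract $V(a)$ from the energy instead of $|a|$. The last inequality of its proof becomes $P^2\le\norm{\phi'}_2^2+M(4+2TP)$, which again bounds $P$ independently of $a$.
\end{proof}

The corollary covers the potentials $|x|^p$ with $0<p\le1$, and so it contains \cite[Theorem~1.4]{YW26}. It also covers all bounded real potentials, for which it replaces the small-time factor $\e^{C/T^2}$ of \cite[Theorem~1.2]{SSY25} by $\e^{C/T}$.

\begin{thebibliography}{99}

\bibitem{BZ04} N.~Burq and M.~Zworski, \emph{Geometric control in the presence of a black box}, J. Amer. Math. Soc. \textbf{17} (2004), 443--471.

\bibitem{CLL26} L.~Chen, H.~Liu and H.~Liu, \emph{Observable sets for the Schr\"odinger equation with potential $|x|$}, arXiv:2610.09850.

\bibitem{Hormander} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.

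\bibitem{HWW22} S.~Huang, G.~Wang and M.~Wang, \emph{Observable sets, potentials and Schr\"odinger equations}, Comm. Math. Phys. \textbf{395} (2022); arXiv:2003.11263.

\bibitem{HWW26} S.~Huang, G.~Wang and M.~Wang, \emph{Quantitative observability for the Schr\"odinger equation with an anharmonic oscillator}, arXiv:2501.01258.

\bibitem{LR95} G.~Lebeau and L.~Robbiano, \emph{Contr\^ole exact de l'\'equation de la chaleur}, Comm. Partial Differential Equations \textbf{20} (1995), 335--356.

\bibitem{MPS21} J.~Martin and K.~Pravda-Starov, \emph{Geometric conditions for the exact controllability of fractional free and harmonic Schr\"odinger equations}, J. Evol. Equ. \textbf{21} (2021), 1059--1087.

\bibitem{MRR17} P.~Martin, L.~Rosier and P.~Rouchon, \emph{Controllability of the 1D Schr\"odinger equation using flatness}, arXiv:1705.01052.

\bibitem{Miller05} L.~Miller, \emph{Controllability cost of conservative systems: resolvent condition and transmutation}, J. Funct. Anal. \textbf{218} (2005), 425--444.

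\bibitem{RS78} C.~Radin and B.~Simon, \emph{Invariant domains for the time-dependent Schr\"odinger equation}, J. Differential Equations \textbf{29} (1978), 289--296.

\bibitem{SZ21} Y.~Sarac and E.~Zuazua, \emph{Sidewise control of 1-d waves}, arXiv:2101.00473.

\bibitem{SSY25} P.~Su, C.~Sun and X.~Yuan, \emph{Quantitative observability for one-dimensional Schr\"odinger equations with potentials}, J. Funct. Anal. \textbf{288} (2025); arXiv:2309.00963.

\bibitem{YW26} Y.~Wang, \emph{Observable sets for one-dimensional Schr\"odinger equations with subquadratic power potentials}, arXiv:2611.32222.

\bibitem{Zhu26} X.~Zhu, \emph{Observability from measurable sets for one-dimensional heat equations with bounded spacetime potentials}, arXiv:2610.05704.

\end{thebibliography}

\end{document}
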